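\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}

\newcommand\cinv{^{\langle-1\rangle}}
\newcommand\id{{\operatorname{id}}}
\newcommand\Mul{{\operatorname{Mul}}}
\newcommand\Phit{{\widetilde\Phi}}
\newcommand\Rt{{\widetilde R}}
\newcommand\Tt{{\widetilde T}}

\begin{document}

\title[A direct proof of twisted multiplicativity]
{A direct proof of twisted multiplicativity for the unsymmetrized T--transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema's twisted multiplicativity formula for the unsymmetrized T--transform
is derived directly from the definition of freeness,
over any unital algebra and in any characteristic.
The proof rests on one factorization, of the kind used by Haagerup in the scalar case,
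which also gives additivity of the unsymmetrized R--transform.
No Fock space, partitions or cumulants are needed.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $B$ be a unital algebra over a field $K$.
Recall that a {\em $B$--valued noncommutative probability space} $(A,E)$ consists of
a unital algebra $A$, having $B$ as a unital subalgebra, and a conditional expectation
$E:A\to B$, that is, a $B$--bimodule map with $E(1)=1$.
We call $a\in A$ {\em centered} if $E(a)=0$.
Two subalgebras $A_1,A_2\supseteq B$ are {\em free}~\cite{V85} if every nonempty product of centered
elements taken alternately from $A_1$ and $A_2$ is centered.
Elements $x,y\in A$ are free if the algebras generated by $B\cup\{x\}$ and by $B\cup\{y\}$ are.
The moments of $a\in A$ are collected in its {\em distribution series}
$\Phit_a=(\Phit_{a,0},\Phit_{a,1},\ldots)$, where
\[
\Phit_{a,0}=E(a),\qquad\Phit_{a,n}(b_1,\ldots,b_n)=E(ab_1a\cdots b_na).
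\]
One would like to compute $\Phit_{x+y}$ and $\Phit_{xy}$ from $\Phit_x$ and $\Phit_y$
when $x$ and $y$ are free.

For $B=\mathbf C$, Voiculescu did this with his R--transform~\cite{V86} and S--transform~\cite{V87}.
The additive theory was extended to general $B$ by Voiculescu~\cite{V95} and Speicher~\cite{Sp98}.
Aagaard~\cite{Aa} proved multiplicativity of the S--transform over a commutative Banach algebra,
and Dykema~\cite{D06} found that the formula acquires a twist when the Banach algebra is noncommutative.
In order to treat all moments, over an arbitrary algebra, Dykema~\cite{D07} then introduced the algebra
$\Mul[[B]]$ of formal multilinear function series and the unsymmetrized transforms $\Rt$ and $\Tt$,
whose definitions we recall below.
His main theorem \cite[Thm.~7.18]{D07} states that if $x$ and $y$ are free and $E(x)$ and $E(y)$ are
invertible, then
\begin{equation}\label{eq:main}
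\Tt_{\Phit_{xy}}=\big(\Tt_{\Phit_x}\circ(\Tt_{\Phit_y}\,I\,\Tt_{\Phit_y}^{-1})\big)\,\Tt_{\Phit_y},
\end{equation}
where $I$ is the identity for composition.
Its additive companion \cite[Thm.~6.13]{D07}, valid for all free $x$ and $y$, is
\begin{equation}\label{eq:add}
\Rt_{\Phit_{x+y}}=\Rt_{\Phit_x}+\Rt_{\Phit_y}.
\end{equation}

The proof of~\eqref{eq:main} in~\cite{D07} uses a Fock space model and noncrossing linked partitions.
Other proofs have been given by Skoufranis~\cite[\S6]{Sk} (for the analytic version),
by Ebrahimi-Fard and Gilliers~\cite{EG} and by Ebrahimi-Fard and Ringeard~\cite{ER}.
The simplest we know of is Speicher's~\cite{Sp22}.
It starts from the theory of operator--valued cumulants, uses the vanishing of mixed cumulants to obtain
four functional equations involving two auxiliary series, and then eliminates the auxiliary series and
the cumulants.

We will prove~\eqref{eq:main} and~\eqref{eq:add} from the definition of freeness alone.
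We allow series to take values in $A$, and call such a series $\xi$ {\em balanced} if
\[
E\big((1-I\xi)^{-1}\big)=1.
\]
The definitions of the transforms amount to saying that $a-\Rt_{\Phit_a}$ and $\Tt_{\Phit_a}^{-1}a-1$
are balanced.
The main step is that if $\xi$ and $\eta$ are free and balanced, then so is
$\xi+\eta+\xi\gamma\eta$ balanced, for every $\gamma\in\Mul[[B]]$.
This comes from the identity
\begin{equation}\label{eq:identity}
1-I(\xi+\eta+\xi\gamma\eta)=(1-I\xi)(1-I\eta)-I\xi(I+\gamma)\eta.
\end{equation}
The case $\gamma=0$ gives~\eqref{eq:add} and the case $\gamma=1$ gives~\eqref{eq:main}.
The twist appears because conjugating a balanced series keeps it balanced, provided that its variable is
conjugated too.

The underlying idea is due to Haagerup~\cite[\S3]{H}, who proved Voiculescu's two scalar--valued
theorems by centering resolvents and expanding in alternating products;
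see also Lehner~\cite{L}.
Aagaard~\cite{Aa} carried this method over to Banach algebras, assuming commutativity for the
S--transform.
These are the arguments closest to ours, and for~\eqref{eq:add} we merely transcribe the known method into
formal series.
Our contribution is a form of the multiplicative argument that requires no commutativity and treats all moments.
We note also that the expression $\xi+\eta+\xi\eta$, with a conjugated $\xi$, occurs in the Fock space
calculation of~\cite[\S3]{D06}, where $\xi$ and $\eta$ are built from creation operators.

The paper is self--contained.
In~\S\ref{sec:Mul}, we verify the rules for calculating with $A$--valued series.
In~\S\ref{sec:bal}, we prove two lemmas on balanced series.
From these we deduce~\eqref{eq:add} in~\S\ref{sec:R} and, independently, \eqref{eq:main} in~\S\ref{sec:T}.
The enumerative results of~\cite{D07} on noncrossing linked partitions play no role and are not reproved.

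\section{Multilinear function series with values in $A$}
\label{sec:Mul}

Throughout, $(A,E)$ is a $B$--valued noncommutative probability space over an arbitrary field $K$.
A {\em word} is a finite, possibly empty, sequence of elements of $B$, and $w'w''$ denotes the concatenation
of the words $w'$ and $w''$.

\begin{defi}
Given a subalgebra $C$ with $B\subseteq C\subseteq A$, let $\Mul[[B,C]]$ be the vector space of
sequences $f=(f_0,f_1,\ldots)$, where $f_0\in C$ and $f_n:B^n\to C$ is $K$--multilinear.
Put $\Mul[[B]]=\Mul[[B,B]]$.
For a word $w$ of length $n$, we write $f(w)$ for $f_n(w)$.
If $f,g\in\Mul[[B,C]]$ and if $u\in\Mul[[B]]$ has $u_0=0$, we set
\begin{align*}
(fg)(w)&=\sum_{w=w'w''}f(w')\,g(w''), \\
(f\circ u)(w)&=\sum_{w=w_1\cdots w_k}f\big(u(w_1),\ldots,u(w_k)\big), \\
E(f)(w)&=E(f(w)).
\end{align*}
In the first sum, $w'$ and $w''$ may be empty.
In the second, $k\ge0$ is arbitrary and the $w_j$ are nonempty; in particular, $(f\circ u)_0=f_0$.
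We identify $a\in A$ with $(a,0,0,\ldots)$ and put $I=(0,\id_B,0,\ldots)$.
\end{defi}

On $\Mul[[B]]$, these are the formal product and composition of~\cite{D07}.
It is immediate that $\Mul[[B,C]]$ is an associative unital algebra and that $E$ is a conditional
expectation from it onto $\Mul[[B]]$.
If $f_0=0$, then $f^k$ vanishes on words of length less than $k$, and
\[
(1-f)^{-1}=\sum_{k=0}^\infty f^k.
\]
This sum is finite on each word, so products and $E$ may be applied to it term by term.
It follows that any $g\in\Mul[[B,C]]$ with $g_0$ invertible in $C$ is invertible in $\Mul[[B,C]]$,
since $g=g_0(1-f)$ with $f_0=0$.

\begin{prop}\label{prop:rules}
Let $f\in\Mul[[B,A]]$ and let $u,v\in\Mul[[B]]$ with $u_0=v_0=0$.
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item The map $f\mapsto f\circ u$ is a unital algebra endomorphism that fixes the elements of $A$,
sends $I$ to $u$ and commutes with $E$.
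\item We have $f\circ I=f$ and $(f\circ u)\circ v=f\circ(u\circ v)$.
If $u_1:B\to B$ is bijective, then $u$ has a two--sided inverse $u\cinv$ for composition.
\item If $If=0$ or $fI=0$, then $f=0$.
\item If $A_1$ and $A_2$ are free, then so are $\Mul[[B,A_1]]$ and $\Mul[[B,A_2]]$.
\end{enumerate}
\end{prop}
\begin{proof}
For~(i), the values of $(fg)\circ u$ and of $(f\circ u)(g\circ u)$ at $w$ are both
\[
\sum_{w=w_1\cdots w_k}\;\sum_{j=0}^k
f\big(u(w_1),\ldots,u(w_j)\big)\,g\big(u(w_{j+1}),\ldots,u(w_k)\big).
\]
The other assertions can be read off from the definitions.

For~(ii), clearly $f\circ I=f$.
To evaluate either $(f\circ u)\circ v$ or $f\circ(u\circ v)$ at $w$, one sums over all ways of cutting $w$ into
nonempty pieces and grouping these into consecutive runs, applying $v$ to each piece, $u$ to each
run and $f$ to the result.
Now suppose $u_1$ is bijective.
For nonempty $w$, the value $(u\circ v)(w)$ is $u_1(v(w))$ plus terms that involve $v$ only on shorter words.
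Hence $u\circ v=I$ can be solved recursively for $v$, and $v_1=u_1^{-1}$.
Likewise $v\circ v'=I$ for some $v'$, and then $u=u\circ v\circ v'=v'$.

For~(iii), we have $f(b_1,\ldots,b_n)=(If)(1,b_1,\ldots,b_n)=(fI)(b_1,\ldots,b_n,1)$.

For~(iv), the value at any word of an alternating product of centered series is a finite sum of alternating
products of centered elements of $A_1$ and $A_2$.
\end{proof}

For $a\in A$, the only possibly nonzero term of $(Ia)^n$ is $(b_1,\ldots,b_n)\mapsto b_1a\cdots b_na$.
Therefore, $E((1-Ia)^{-1})=1+I\Phit_a$.
Composing with $u$ gives
\begin{equation}\label{eq:resolvent}
E\big((1-ua)^{-1}\big)=1+(I\Phit_a)\circ u\qquad(u\in\Mul[[B]],\ u_0=0).
\end{equation}

\section{Balanced series}
\label{sec:bal}

\begin{defi}
A series $\xi\in\Mul[[B,A]]$ is {\em balanced} if $E((1-I\xi)^{-1})=1$.
\end{defi}

The next lemma contains our only substantial use of freeness.

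\begin{lemma}\label{lem:key}
Let $A_1$ and $A_2$ be free, and let $\xi\in\Mul[[B,A_1]]$ and $\eta\in\Mul[[B,A_2]]$ be balanced.
Then $\xi+\eta+\xi\gamma\eta$ is balanced for every $\gamma\in\Mul[[B]]$.
\end{lemma}
\begin{proof}
Put
\[
p=\xi(1-I\xi)^{-1}\in\Mul[[B,A_1]],\qquad q=\eta(1-I\eta)^{-1}\in\Mul[[B,A_2]],
\]
so that $(1-I\xi)^{-1}=1+Ip$ and $(1-I\eta)^{-1}=1+Iq$.
By hypothesis, $IE(p)=IE(q)=0$, so $p$ and $q$ are centered by Proposition~\ref{prop:rules}(iii).
Hence $P=Ip$ and $Q=(I+\gamma)q$ are centered too.
Since $(1-I\xi)P=I\xi$ and $Q(1-I\eta)=(I+\gamma)\eta$, we have
\begin{align*}
1-I(\xi+\eta+\xi\gamma\eta)&=(1-I\xi)(1-I\eta)-I\xi(I+\gamma)\eta \\
&=(1-I\xi)(1-PQ)(1-I\eta).
\end{align*}
As $P_0=0$, we may invert to get
\[
\big(1-I(\xi+\eta+\xi\gamma\eta)\big)^{-1}=\sum_{k=0}^\infty(1+Iq)(PQ)^k(1+P).
\]
Multiply out the right--hand side.
Apart from a single term $1$, every term is a nonempty product in which the centered element $P$ of
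$\Mul[[B,A_1]]$ alternates with the centered elements $Iq$ and $Q$ of $\Mul[[B,A_2]]$.
By Proposition~\ref{prop:rules}(iv), the expectation of the sum is $1$.
\end{proof}

\begin{lemma}\label{lem:twist}
If $\xi$ is balanced and $t\in\Mul[[B]]$ is invertible, then $t^{-1}\big(\xi\circ(tIt^{-1})\big)t$ is balanced.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:rules}(i), $\sigma(f)=t^{-1}(f\circ(tIt^{-1}))t$ defines a unital endomorphism
of $\Mul[[B,A]]$ that commutes with $E$ and fixes $I$.
Apply $\sigma$ to the equation $E((1-I\xi)^{-1})=1$.
\end{proof}

\section{The unsymmetrized R--transform}
\label{sec:R}

\begin{defi}[\cite{D07}]
For $\beta\in\Mul[[B]]$, put
\[
\Rt_\beta=\big((1+\beta I)^{-1}\beta\big)\circ(I+I\beta I)\cinv.
\]
\end{defi}

\begin{prop}\label{prop:R}
Let $a\in A$ and $r\in\Mul[[B]]$.
Then $a-r$ is balanced if and only if $r=\Rt_{\Phit_a}$.
\end{prop}
\begin{proof}
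Write $\beta=\Phit_a$, $R=\Rt_\beta$, $\alpha=I+I\beta I$ and $\kappa=\alpha\cinv$.
Since $\alpha(1+\beta I)^{-1}=I$, we have $(1+\alpha(1+\beta I)^{-1}\beta)I=\alpha$.
Composing with $\kappa$ yields $(1+IR)\kappa=I$, so
\[
\kappa=(1+IR)^{-1}I=I(1+RI)^{-1}.
\]
Let $u=(1+Ir)^{-1}I$.
Then $1-I(a-r)=(1+Ir)(1-ua)$, and~\eqref{eq:resolvent} gives
\[
E\big((1-I(a-r))^{-1}\big)\,I=\big(1+(I\beta)\circ u\big)\,u=\alpha\circ u.
\]
By Proposition~\ref{prop:rules}(ii) and~(iii), $a-r$ is therefore balanced if and only if $u=\kappa$.
This equation says $I(1+RI)=(1+Ir)I$, which is equivalent to $r=R$.
\end{proof}

\begin{thm}\label{thm:R}
If $x,y\in A$ are free, then $\Rt_{\Phit_{x+y}}=\Rt_{\Phit_x}+\Rt_{\Phit_y}$.
\end{thm}
\begin{proof}
The series $x-\Rt_{\Phit_x}$ and $y-\Rt_{\Phit_y}$ are balanced by Proposition~\ref{prop:R}, and their sum is
balanced by Lemma~\ref{lem:key} with $\gamma=0$.
Now apply Proposition~\ref{prop:R} to $x+y$.
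\end{proof}

\section{The unsymmetrized T--transform}
\label{sec:T}

\begin{defi}[\cite{D07}]
For $\beta\in\Mul[[B]]$ with $\beta_0$ invertible, put
\[
\Tt_\beta=\big(\beta\circ(I\beta)\cinv\big)(1+I)^{-1}.
\]
\end{defi}

Here $(I\beta)\cinv$ exists because $(I\beta)_1:b\mapsto b\beta_0$ is bijective.
The series $\Tt_\beta$ has constant term $\beta_0$, so it is invertible.
Multiplying by $1+I$ and composing with $I\beta$ turns the definition into the equivalent relation
$(\Tt_\beta\circ(I\beta))(1+I\beta)=\beta$, which is also used in~\cite{D07}.

\begin{prop}\label{prop:T}
Let $a\in A$ with $E(a)$ invertible, and let $t\in\Mul[[B]]$ be invertible.
Then $t^{-1}a-1$ is balanced if and only if $t=\Tt_{\Phit_a}$.
\end{prop}
\begin{proof}
Write $\beta=\Phit_a$ and $\chi=(I\beta)\cinv$.
We have $I=(I\beta)\circ\chi=\chi\,(\beta\circ\chi)=\chi\,\Tt_\beta\,(1+I)$, so
\[
\chi=I(1+I)^{-1}\,\Tt_\beta^{-1}.
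\]
Let $u=I(1+I)^{-1}t^{-1}$.
Then $1-I(t^{-1}a-1)=(1+I)(1-ua)$, and~\eqref{eq:resolvent} gives
\[
E\big((1-I(t^{-1}a-1))^{-1}\big)=\big(1+(I\beta)\circ u\big)(1+I)^{-1}.
\]
This equals $1$ if and only if $(I\beta)\circ u=I$, that is, $u=\chi$.
By Proposition~\ref{prop:rules}(iii), the last equation is equivalent to $t=\Tt_\beta$.
\end{proof}

\begin{thm}\label{thm:T}
If $x,y\in A$ are free and $E(x)$ and $E(y)$ are invertible in $B$, then
\[
\Tt_{\Phit_{xy}}=\big(\Tt_{\Phit_x}\circ(\Tt_{\Phit_y}\,I\,\Tt_{\Phit_y}^{-1})\big)\,\Tt_{\Phit_y}.
\]
\end{thm}
\begin{proof}
Since $(x-E(x))(y-E(y))$ is centered, $E(xy)=E(x)E(y)$, which is invertible.
Put $t=\Tt_{\Phit_y}$ and $s=\Tt_{\Phit_x}\circ(tIt^{-1})$; we must show $\Tt_{\Phit_{xy}}=st$.
Let
\[
\xi=t^{-1}s^{-1}x\,t-1,\qquad\eta=t^{-1}y-1.
\]
By Proposition~\ref{prop:T}, $\eta$ and $\Tt_{\Phit_x}^{-1}x-1$ are balanced.
Applying Lemma~\ref{lem:twist} to the latter shows that $\xi$ is balanced.
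The values of $\xi$ and $\eta$ lie in the algebras generated by $B\cup\{x\}$ and by $B\cup\{y\}$, respectively.
Hence, by Lemma~\ref{lem:key} with $\gamma=1$,
\[
\xi+\eta+\xi\eta=(1+\xi)(1+\eta)-1=(st)^{-1}xy-1
\]
is balanced.
Proposition~\ref{prop:T} now gives $\Tt_{\Phit_{xy}}=st$.
\end{proof}

\end{document}
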